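\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\def\bF{\overline{F}}
\def\fb{\mathfrak{b}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\cF{\mathcal{F}}

\begin{document}

\title[Holes in $I^n$ above dimension $2^{n+1}$]{Holes in $I^n$ above dimension $2^{n+1}$ and differential operators in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

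\begin{abstract}
Let $I^n(F)$ be the $n$-th power of the fundamental ideal in the Witt ring of symmetric bilinear forms over a field $F$. In characteristic different from $2$, a theorem of Vishik states that every even integer $d\geq 2^{n+1}$ is the dimension of an anisotropic form in $I^n(F)$ for some $F$. Scully asked whether this remains true in characteristic $2$, and proved that it does for $n\leq 5$. We show that it fails for all large $n$. More precisely, there is an absolute constant $\varepsilon>0$ such that the dimensions $d$ occurring in the range $2^{n+1}<d\leq(1+\varepsilon)2^{n+1}$ are exactly those of the form $2^{n+1}+2^i$ with $i\geq n/2$.

The main step is a gap theorem for the rank of a self-adjoint differential operator of order two on a purely inseparable field extension.
\end{abstract}

\maketitle

\section{Introduction}

The dimensions of anisotropic forms in the powers of the fundamental ideal of a Witt ring have been studied since the Hauptsatz of Arason and Pfister \cite{AP}. In characteristic different from $2$ their list is completely known. In this paper we show that the list is different in characteristic $2$. The proof leads to a problem on linear differential equations over imperfect fields, to which most of the paper is devoted.

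\smallskip
Let $F$ be a field and let $W(F)$ be the Witt ring of non-degenerate symmetric bilinear forms over $F$. The forms of even dimension constitute the \emph{fundamental ideal} $I(F)$. Its $n$-th power $I^n(F)$ is additively generated by the scalar multiples of the \emph{Pfister forms} $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\langle 1,-a_1\rangle\otimes\dots\otimes\langle 1,-a_n\rangle$. An even integer which is never the dimension of an anisotropic form in $I^n(F)$ is called a \emph{hole} in $I^n$.

In characteristic different from $2$, Karpenko \cite{Kar} proved that an anisotropic form in $I^n(F)$ of dimension less than $2^{n+1}$ has dimension $2^{n+1}-2^i$ for some $1\leq i\leq n+1$. Vishik showed that there are no other holes: every even $d\geq 2^{n+1}$ occurs over a suitable field (see \cite[Proposition 82.7]{EKM}). Laghribi \cite{Lag} extended Karpenko's theorem to characteristic $2$ by specialization, and Scully \cite{Scu} gave a direct proof in this case. In the same paper, Scully raised the question of whether there are holes above $2^{n+1}$ in characteristic $2$, and proved that there are none for $n\leq 5$.

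We answer this question and determine the dimensions which occur just above $2^{n+1}$.

\begin{theorem}\label{thm:holes}
There is an absolute constant $\varepsilon>0$ with the following property. Let $n\geq1$ and let $d$ be an integer with $2^{n+1}<d\leq(1+\varepsilon)2^{n+1}$. Then $d$ is the dimension of an anisotropic form in $I^n(F)$ for some field $F$ of characteristic $2$ if and only if
$$
d=2^{n+1}+2^i\quad\text{for some integer } i\geq n/2.
$$
\end{theorem}

In particular, for large $n$ all the even integers strictly between $2^{n+1}$ and $2^{n+1}+2^{\lceil n/2\rceil}$ are holes, and the number of holes above $2^{n+1}$ is at least a constant multiple of $2^n$. We prove the theorem with $\varepsilon=2^{-1532}$, a value which we have not tried to optimize (see Remark \ref{rem:constant}).

The existence part is elementary, and uses forms whose diagonal entries are monomials. Such a form lies in $I^n$ when its exponents modulo $2$ satisfy a condition of Cayley--Bacharach type: every polynomial of degree less than $n$ sums to zero on them. In other words, the exponents form the support of a Reed--Muller codeword. We refer to \cite{HOR} for the relation between forms and these codes, and to \cite{KTA} for the codewords of weight slightly above $2^{n+1}$. The content of Theorem \ref{thm:holes} is that, in its range, arbitrary forms over arbitrary fields give no further dimensions.

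\smallskip
To prove this, we first use a homomorphism of Kato \cite{Kat} and a sequence of general projections to turn a form of dimension $2^{n+1}<d\leq 2^{n+2}$ in $I^n$ into a differential operator of order at most two and rank $d$.

The setting is the following. Let $F$ be a field of characteristic $2$ and let $K$ be a subfield with $F^2\subset K$ and $[F:K]=2^N$, where $N\geq 1$. A $K$-linear map $L\colon F\to F$ has \emph{order at most $j$} if all its $(j+1)$-fold commutators with multiplications by elements of $F$ vanish. Its \emph{normalized rank} is $\rho(L)=2^{-N}\rk_K L$. We fix a $K$-linear map $s\colon F\to K$ with $s(1)=1$, and we take adjoints with respect to the non-degenerate form $s(uv)$.

\begin{theorem}\label{thm:operator}
Let $L$ be a self-adjoint operator of order at most two such that $s(u\,Lu)\neq0$ for some $u\in F$. If $\frac12<\rho(L)\leq\frac12+2^{-1532}$, then
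$$
\rho(L)=\frac12+\frac1{2^{h+1}},
$$
where $2h\leq N$ is the rank of the principal symbol of $L$, which is a bivector.
\end{theorem}

When $h\geq4$, we show that $L^2=ML$ for an operator $M$ of order at most one. A variant of the Cartier operator then allows us to rescale $L$ to an idempotent and to compute its rank. When $h\leq 3$, we study the brackets of the vector fields appearing in the symbol. If they generate a distribution of small dimension, we conclude by a deformation argument. Otherwise we show that either $\rho(L)\leq\frac12$, or $\rho(L)$ exceeds $\frac12$ by a fixed amount.

\smallskip
The paper is organized as follows. Section \ref{sec:operators} deals with differential operators and contains the proof of Theorem \ref{thm:operator}. In Section \ref{sec:forms} we pass from forms to operators and deduce Theorem \ref{thm:holes}.

\subsection*{Notation}
From now on all fields have characteristic $2$, and $\bF$ is an algebraic closure of $F$. The fields $K\subset F$ above are infinite, since $F$ is imperfect. The square of a derivation $\xi$ is a derivation, denoted by $\xi^{[2]}$. The exterior algebra $\Lambda V$ of a vector space $V$ is commutative, and we write its product by juxtaposition. We use the following theorem of Jacobson \cite{Jac}. If $\mathfrak g\subset\Der_K(F)$ is an $F$-subspace of dimension $m$ closed under brackets and squares, and $E$ is its field of constants, then $[F:E]=2^m$ and the ring $\End_E(F)$ is generated by $F$ and $\mathfrak g$.

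\section{Differential operators of order two}\label{sec:operators}

In \S\ref{sub:symbols} we bound ranks by means of symbols, and in \S\ref{sub:integrable} we treat operators tangent to an integrable distribution. The equation $L^2=ML$ is studied in \S\ref{sub:periodic}, and Theorem \ref{thm:operator} is proved in \S\ref{sub:proof}.

\subsection{Symbols and ranks}\label{sub:symbols}
Let $D=\End_K(F)$, let $D_j$ be the space of operators of order at most $j$, and let $T=\Der_K(F)$. The square-free monomials of degree at most $j$ in the partial derivatives with respect to a $2$-basis of $F/K$ form an $F$-basis of $D_j$. Hence the associated graded ring of $D$ is $\Lambda:=\Lambda T$. For $L\in D$, the symbols of the elements of the left ideal $DL$ span a graded ideal $J\subset\Lambda$. Since $DL$ consists of all operators vanishing on $\ker L$, we have
$$
\dim_F J=\rk_K L=2^N\rho(L).
$$
We shall often use that a nonzero element of degree at most $j$ in an exterior algebra on $m$ generators generates an ideal of dimension at least $2^{m-j}$. This is seen by looking at a leading monomial, and it applies equally to elements of free modules.

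\begin{lemma}\label{lem:basic}
Let $V\subset F$ be a $K$-subspace.
\begin{itemize}
\item[(i)] If $2\dim V\leq 2^N$, then $V\cap aV=0$ for some $a\in F^\times$. If $2\dim V>2^N$, then every element of $F$ is a product of two elements of $V$.
\item[(ii)] The kernel of an operator $\xi+f$, with $\xi\in T$ and $f\in F$, is a vector space of dimension at most one over the field $\ker\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v=av'$ with $v,v'\in V\setminus\{0\}$, then $a=v\cdot(v'/v'^2)$ is a product of two elements of $V$, because $v'^2\in K$. These products lie in a subvariety of dimension at most $2\dim V-1$ of the affine $K$-space $F$. This gives (i). Part (ii) follows from $(\xi+f)(eu)=e\,(\xi+f)(u)+\xi(e)u$.
\end{proof}

Upper bounds for the rank come from the usual lifting of syzygies. Let $L_i\in D_{j_i}$ generate $DL$, and let $J'\subset J$ be the ideal generated by their symbols. Let $\sum r_ie_i$ be a homogeneous relation of degree $j$ among these symbols, where $\deg e_i=j_i$. Choose $R_i\in D_{j-j_i}$ with symbol $r_i$. Then $\sum R_iL_i\in D_{j-1}$, and we call its symbol in $J_{j-1}$ a \emph{remainder} of the relation. We say that the relation \emph{lifts} if it has a remainder in $J'$ and $J'=J$ in degrees at most $j-2$.

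\begin{lemma}\label{lem:lift}
The dimension of $J$ is at most the dimension of the quotient of $\bigoplus\Lambda e_i$ by any family of relations which lift.
\end{lemma}

\begin{proof}
If a relation lifts, the $R_i$ can be modified in lower order so that $\sum R_iL_i=0$. Thus the relation lies in the associated graded module of the kernel of the surjection $\bigoplus De_i\to DL$.
\end{proof}

Lower bounds come from projections. Extend scalars to $\bF$, let $\pi\colon T\to T_\pi$ be a surjective linear map with $\dim T_\pi=w$, and denote again by $\pi$ the induced map of exterior algebras. Write $T=T_\pi\oplus\ker\pi$ and rescale $\ker\pi$ by a parameter tending to zero. Then $J$ tends to an ideal $J^\infty$ with the same Hilbert function, which contains $J^\pi:=\pi(J)\otimes\Lambda(\ker\pi)$. In particular,
\begin{equation}\label{eq:projection}
\rho(L)\geq 2^{-w}\dim\pi(J).
\end{equation}

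\begin{definition}
We say that $J$ is \emph{large} if $\dim\pi(J)\geq 2^{w-1}$ for some $\pi$ as above with $w\leq12$.
\end{definition}

\begin{lemma}\label{lem:large}
Let $L\in D_2$. If $J$ is large, then $\rho(L)=\frac12$ or $\rho(L)\geq\frac12+2^{-25}$.
\end{lemma}

\begin{proof}
Suppose that $\rho(L)<\frac12+2^{-25}$. Then $\dim J^\pi=2^{N-1}$ by \eqref{eq:projection}. Moreover, $J^\infty=J^\pi$ in degrees at most $13$. Indeed, $\Lambda/J^\pi$ is free over $\Lambda(\ker\pi)$, so a nonzero element of degree at most $13$ generates a submodule of dimension at least $2^{N-25}$.

For a graded ideal $I$, let $\mathcal M(I)$ be the quotient of $\Lambda\otimes I_{\leq12}$ by the submodule generated by the elements of degree at most $13$ in the kernel of the multiplication map $\Lambda\otimes I_{\leq12}\to I$. The ideal $J^\pi$ is presented by the generators $\pi(J)$ and the relations $x\otimes f+1\otimes xf$, with $x\in T_\pi$ and $f\in\pi(J)$. Hence $\mathcal M(J^\infty)=\mathcal M(J^\pi)\cong J^\pi$. The multiplication map is surjective in degrees at most $13$ for $J^\infty$, so its kernel in these degrees has constant dimension along the degeneration. By semicontinuity, $\dim\mathcal M(J)\leq\dim\mathcal M(J^\infty)=2^{N-1}$. All the relations defining $\mathcal M(J)$ lift, and Lemma \ref{lem:lift} gives $\dim J\leq2^{N-1}$.
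\end{proof}

Now let $L\in D_2$ have symbol $P\in\Lambda^2T$ of rank $2h>0$. We can write
\begin{equation}\label{eq:L}
L=X_1X_2+\dots+X_{2h-1}X_{2h}+Y+f_0,
\end{equation}
where $X_1,\dots,X_{2h}\in T$ are linearly independent, $Y\in T$ and $f_0\in F$. Let $T_0$ be the span of the $X_i$, and let $W$ be the span of $T_0$ and of all $\xi^{[2]}$ with $\xi\in T_0$. Note that $[T_0,T_0]\subset W$. We write $x_i$ for the symbol of $X_i$, so that $P=\sum x_{2i-1}x_{2i}$ and $P^2=0$. By the K\"unneth formula, the homology of multiplication by $P$ on $\Lambda T_0$ has dimension $2^h$ and is concentrated in degree $h$. Therefore, in $\Lambda$,
\begin{equation}\label{eq:P}
\dim(P)=2^{N-1}-2^{N-h-1},\qquad \Ann(P)=(P)\ \text{ in degrees less than }h.
\end{equation}
The adjoint of a derivation $\xi$ differs from $\xi$ by a function. Comparing $L$ with its adjoint, we get
\begin{equation}\label{eq:trace}
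\textstyle\sum_i[X_{2i-1},X_{2i}]\in T_0\qquad\text{if $L$ is self-adjoint.}
\end{equation}

Let $\lambda$ be an $\bF$-valued linear form on $T/T_0$. Then $q_\lambda(\xi)=\lambda(\xi^{[2]})$ is a quadratic form on $T_0$, with polar form $c_\lambda(\xi,\xi')=\lambda([\xi,\xi'])$. Let $\mathrm{Cl}_\lambda$ be the $\bF$-algebra generated by $T_0$ and a central element $\zeta$, with relations $\zeta^2=0$ and $\xi^2=q_\lambda(\xi)\zeta$. It is a first order deformation of $\Lambda T_0$, and it contains the element $L_\lambda=\sum X_{2i-1}X_{2i}+\lambda(Y)\zeta$. If $v\in\Lambda T_0$ satisfies $vP=0$ and $\tilde v\in\mathrm{Cl}_\lambda$ lifts $v$, then $\tilde vL_\lambda=\zeta\varphi_\lambda(v)$. This defines a linear map
$$
\varphi_\lambda\colon\Ann_{\Lambda T_0}(P)\longrightarrow\Lambda T_0/(P).
$$

\begin{lemma}\label{lem:phi}
If $\rk\varphi_\lambda\geq2^h$ for some $\lambda$, then $\rho(L)\geq\frac12$, and $J$ is large provided that $h\leq5$. This is the case if $Y\notin W$.
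\end{lemma}

\begin{proof}
Let $\pi\colon T\to T_0\oplus\bF\zeta$ be the identity on $T_0$ and have $\zeta$-component $\lambda$. Lift a homogeneous $v\in\Ann(P)$ of degree $j$ to a combination $\tilde v\in D$ of ordered monomials in the $X_i$. Reordering the factors, we see that $\tilde vL\in D_{j+1}$, and that $\pi$ sends its symbol to $\zeta\varphi_\lambda(v)$ modulo $\Lambda T_0+(P)$. By considering the coefficient of $\zeta$, we obtain $\dim\pi(J)\geq2(2^{2h-1}-2^{h-1})+\rk\varphi_\lambda$, and the first assertion follows. If $Y\notin W$, choose $\lambda$ vanishing on $W$ with $\lambda(Y)=1$. Then $\varphi_\lambda(v)=v$, and this map has rank $2^h$.
\end{proof}

\subsection{Integrable distributions}\label{sub:integrable}
Let $T_1\subset T$ be an $F$-subspace of dimension $r$ closed under brackets, and let $E$ be its field of constants. Choose $r$ functions whose differentials give a basis of $T_1^*$. The dual basis $\xi_1,\dots,\xi_r$ consists of commuting derivations. Let $\cR=F[\xi_1,\dots,\xi_r]$ be the skew polynomial ring with $\xi_ia=a\xi_i+\xi_i(a)$, filtered by degree. It maps to $\End_E(F)$.

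An additive polynomial $\sum c_{il}\xi_i^{2^l}$ with $c_{il}\in E$ acts on $F$ as a derivation. Call it \emph{null} if this derivation is zero. Null polynomials are central in $\cR$, and their squares are null. In degrees $2,4,8,\dots$ successively, choose null polynomials whose leading forms, together with the powers of those already chosen, are a basis of the leading forms of null polynomials of that degree. We obtain $G_1,\dots,G_r$, whose degrees $2\leq m_1\leq\dots\leq m_r$ are powers of $2$ and whose leading forms are $\ell_i^{m_i}$ for a basis $\ell_1,\dots,\ell_r$ of $T_1\otimes\bF$.

Set $\nu=m_1\cdots m_r$. By construction, the iterated squares of the $\xi_i$ span an $E$-space of dimension $\log_2\nu$. Their $F$-span has the same dimension: a shortest $F$-linear relation with one coefficient equal to $1$ has all its coefficients in $E$, as one sees by taking brackets with the $\xi_i$. Jacobson's theorem now gives
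$$
[F:E]=\nu,\qquad\cR/(G_1,\dots,G_r)\cong\End_E(F).
$$
For $0\leq j\leq r$, let $\cR_j=\cR/(G_1,\dots,G_j)$. Over $\bF$, its associated graded ring is the polynomial ring modulo the regular sequence $\ell_1^{m_1},\dots,\ell_j^{m_j}$. Hence $\cR_j$ is free of rank $\nu^2$ over the central polynomial ring $\cZ_j=E[G_{j+1},\dots,G_r]$. For $\tilde L\in\cR$ we set
$$
\rho_j(\tilde L)=\nu^{-2}\rk_{\cZ_j}(\cR_j\tilde L).
$$
If $L$ is the image of $\tilde L$ in $D$, then $\rho_r(\tilde L)=\rho(L)$. The next proof uses the familiar splitting of rings of differential operators in positive characteristic (cf.\ \cite{BMR}).

\begin{lemma}\label{lem:rhoj}
Let $\tilde L\in\cR$ have degree at most two, and write $\rho_j=\rho_j(\tilde L)$. Then $m_1\cdots m_j\,\rho_j$ is an integer, and for $j<r$ we have
$$
0\leq\rho_j-\rho_{j+1}\leq 2/m_{j+1}.
$$
\end{lemma}

\begin{proof}
The number $\rho_j$ is the limit, as $k\to\infty$, of the ratio between the dimensions of the parts of degree at most $k$ of $\cR_j\tilde L$ and of $\cR_j$. Passing to associated graded modules, it is the ratio of two multiplicities, and the second one is $m_1\cdots m_j$. This proves the first assertion.

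Let $\Phi$ be the matrix over $\cZ_j$ of right multiplication by $\tilde L$. It has rank $\rho_j\nu^2$, and its rank modulo $G=G_{j+1}$ is $\rho_{j+1}\nu^2$. Hence $\rho_j\geq\rho_{j+1}$, and the minors of $\Phi$ of size $\rho_j\nu^2$ are divisible by $G^e$, where $e=(\rho_j-\rho_{j+1})\nu^2$.

Let $\mathcal C=E[y_1,\dots,y_r]/(G_1(y),\dots,G_j(y))$. This is a finite free $\cZ_j$-algebra via $G_i\mapsto G_i(y)$. Letting $\xi_i$ act on $F\otimes_E\mathcal C$ as $\xi_i+y_i$, we get a surjection $\cR_j\otimes_{\cZ_j}\mathcal C\to\End_{\mathcal C}(F\otimes_E\mathcal C)$ between free modules of the same rank, hence an isomorphism. The image of $\tilde L$ is a $\nu\times\nu$ matrix with entries of degree at most two, and over $\mathcal C$ the matrix $\Phi$ is equivalent to the direct sum of $\nu$ copies of its transpose. Reducing modulo a minimal prime of $\mathcal C$, we find a non-nilpotent minor $\Delta$ of size $\rho_j\nu$ of this $\nu\times\nu$ matrix. Then $\Delta^\nu$ is a nonzero multiple of $G^e$ of degree at most $2\rho_j\nu^2$. The leading form of $G$ is not a zero divisor in the associated graded ring of $\mathcal C$, so $e\,m_{j+1}\leq2\nu^2$.
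\end{proof}

\begin{corollary}\label{cor:integrable}
Suppose that $r\leq8$ and that $L$ is the image of an element of $\cR$ of degree at most two. If $\rho(L)>\frac12$, then $\rho(L)>\frac12+2^{-1532}$.
\end{corollary}

\begin{proof}
Suppose that $\rho(L)=\frac12+\delta$ with $0<\delta\leq2^{-1532}$, and set $p_j=m_1\cdots m_j$. By Lemma \ref{lem:rhoj}, $\rho_j\geq\frac12+\frac1{2p_j}$ for every $j$. We show by induction that $64p_j\leq64^{2^j}$, which is clear for $j=0$. If it holds for some $j<r$, then $\delta\leq\frac1{4p_j}$ and
$$
\frac1{2p_j}\leq\rho_j-\frac12\leq\delta+\frac{16}{m_{j+1}}.
$$
Thus $m_{j+1}\leq64p_j$, that is, $64p_{j+1}\leq(64p_j)^2$. It follows that $p_r\leq2^{1530}$, whence $\delta\geq2^{-1531}$, a contradiction.
\end{proof}

\subsection{The equation $L^2=ML$}\label{sub:periodic}
The values in Theorem \ref{thm:operator} arise from the following result.

\begin{proposition}\label{prop:periodic}
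Let $L\in D_2$ be self-adjoint, with symbol $P$ of rank $2h\geq8$, and suppose that $s(u\,Lu)\neq0$ for some $u$. If $\rho(L)>\frac12$ and $L^2=ML$ for some $M\in D_1$, then $\rho(L)=\frac12+2^{-h-1}$.
\end{proposition}

\begin{proof}
Set $L'=L+M$. Then $L'L=0$, so that $\rho(L')<\frac12$.

We first note that $M$ is self-adjoint. Indeed, $g=M+M^*$ is a function. As $L^2=ML=LM^*$, we have $LgL=L^3+L^3=0$, that is, $s(gvv')=0$ for all $v,v'\in\im L$. Lemma \ref{lem:basic}(i) gives $g=0$. In particular, $ML=LM$.

Let $X$ be the symbol of $M$. For $a,b\in F$, let $H_a$ be the symbol of $A_a=[L,a]$, and put $\{a,b\}=H_a(b)=P(da,db)$. The derivations $H_a$ span $T_0$. Taking the commutator of $L^2=ML$ with $a$ and then with $b$, and the commutator of $ML=LM$ with $a$, we obtain
\begin{equation}\label{eq:jacobi}
[H_a,H_b]=H_{\{a,b\}}+X(a)H_b+X(b)H_a+\{a,b\}X,\qquad[X,H_a]=H_{X(a)}.
\end{equation}
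Hence $T_1=T_0+FX$ is closed under brackets, and we use the notation of \S\ref{sub:integrable} for it.

\begin{claim}\label{claim:closed}
We have $m_1=\dots=m_r=2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:closed}]
Since $\rho(L')<\frac12$, Lemma \ref{lem:phi} shows that $L'$ is an $F$-linear combination of words of length at most two in $T_0$. So it has a lift $\tilde L'\in\cR$ of degree two. Adding the lift of $M$ of degree at most one, we get a lift $\tilde L$ of $L$ with the same leading form $Q$. Let $j$ be the number of indices with $m_i=2$, and suppose that $j<r$.

The product $\tilde L'\tilde L$ has degree four and lies in $(G_1,\dots,G_r)$. In $\cR_j$ it is therefore equal to $\sum f_iG_i$, where $f_i\in F$ and the sum runs over the indices with $m_i=4$. If some $f_i$ is nonzero, then $Q\equiv\ell^2$ modulo $(\ell_1,\dots,\ell_j)$, where $\ell=\sum f_i^{1/4}\ell_i$. We may take $\ell$ as one of the variables with $m_i=4$. Then $\ell^2$ is a lexicographic leading monomial of $Q$, so $Q$ generates at least half of $\bF[\ell_1,\dots,\ell_r]/(\ell_i^{m_i})$. This contradicts $\rho(L')<\frac12$. Hence in $\cR_j$ we have
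\begin{equation}\label{eq:intertwine}
\tilde L'\tilde L=0,\qquad\tilde L'\,[\tilde L,a]=[\tilde L',a]\,\tilde L\quad\text{for all }a\in F.
\end{equation}

We show that for some $a$ neither commutator is a zero divisor in $\cR_j$. Both have linear part $H_a$, so this is clear if $H_a\notin\langle\ell_1,\dots,\ell_j\rangle$. If there is no such $a$, then $\langle\ell_1,\dots,\ell_j\rangle=T_0\otimes\bF$ and $X\notin T_0$. In this case the squares of both commutators have degree at most one in $\cR_j$, with linear part $H_a^{[2]}$. By \eqref{eq:jacobi} some bracket $[H_b,H_{b'}]$ lies outside $T_0$, so $H_a^{[2]}\notin T_0$ for one of $a=b,\,b',\,b+b'$, and this $a$ works.

The two commutators are then invertible over the fraction field of $\cZ_j$. By \eqref{eq:intertwine}, $\rho_j(\tilde L)=\rho_j(\tilde L')$ and $\rho_j(\tilde L)+\rho_j(\tilde L')\leq1$. Lemma \ref{lem:rhoj} gives $\rho(L)\leq\frac12$, a contradiction.
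\end{proof}

It follows that $T_1=\Der_E(F)$. There is a unique $E$-linear map $s_E\colon F\to E$ with $s=s|_E\circ s_E$, and $s_E(1)=1$. The operators $L$ and $M$ are $E$-linear and self-adjoint for $s_E$, and all the assumptions are preserved. So we replace $K$ by $E$, and we assume hereafter that $T=T_0+FX$.

\smallskip
For a self-adjoint operator $Z$ we define $CZ\in\operatorname{Hom}_K(F,K^{1/2})=K^{1/2}\otimes_FD$ by
$$
(CZ)(u)=s(u\,Zu)^{1/2}.
$$
The map $C$ is additive, and for $U\in D$, $c\in K$ and $g\in F$ it satisfies
$$
C(U^*ZU)=CZ\circ U,\qquad C(U+U^*)=0,\qquad C(cZ)=c^{1/2}CZ,\qquad C(g)=s(g)^{1/2}.
$$
Since $[CZ,a]=C(a[Z,a])$, induction shows that $C$ does not increase the order.

Now $CL\circ L'=C(L'LL')=0$. By \eqref{eq:P}, an operator of order at most two which vanishes on $\im L'$ is a multiple of $L$ by a function. As $CL\neq0$, we obtain $CL=fL$ for a nonzero $f\in K^{1/2}$. Moreover, $CM\circ L=C(LML)=C(MLM)=fML$, and no nonzero operator of order at most one vanishes on $\im L$. Thus
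\begin{equation}\label{eq:CL}
CL=fL,\qquad CM=fM.
\end{equation}

\begin{claim}\label{claim:contact}
We have $X\in T_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:contact}]
For $g\in F$ let $M_g=A_g+gM$. It has symbol $H_g+gX$, and $M_gL=LgL$. Suppose that $X\notin T_0$, and choose $g$ so that the symbol $\xi$ of $Z=M^2+M_g\in D_1$ lies in $T_0$. The operator $ZL$ is self-adjoint, so $[Z,L]=Lg'$, where $g'=Z+Z^*\in F$. Taking the commutator with $a$, we get $[\xi,H_a]\in T_0$. On the other hand, \eqref{eq:jacobi} gives $[\xi,H_a]\equiv\xi(a)X$ modulo $T_0$. Hence $\xi=0$ and $Z$ is a function. It follows that $C(M^2L)=s(g)^{1/2}L+C(ZL)$ has order at most two. But $C(M^2L)=C(MLM)=fLM$ has the nonzero symbol $fPX$ of degree three.
\end{proof}

Hence $T=T_0$ and $N=2h$, and $da\mapsto H_a$ defines an isomorphism $\alpha\mapsto\alpha^\sharp$ from $\Omega^1_{F/K}$ to $T$. Fix a $2$-basis $t_1,\dots,t_N$. Every closed $1$-form can be written as $\alpha=\sum c_i\,dt_i/t_i+db$ with $c_i\in K$ and $b\in F$, and its image under the Cartier operator \cite{Car} is $C\alpha=\sum c_i^{1/2}dt_i/t_i$. One checks term by term that
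\begin{equation}\label{eq:cartier}
(C\alpha)(\xi)^2=\alpha(\xi^{[2]})+\xi(\alpha(\xi))\qquad\text{for all }\xi\in T.
\end{equation}
An operator $Z\in D_1$ with symbol $\alpha^\sharp$ differs by a function from $\sum c_i(L+t_i^{-1}Lt_i)+A_b$. Here $t_i^{-1}Lt_i=t_i^{-2}\,t_iLt_i$ and $A_b=Lb+(Lb)^*$ are self-adjoint, and the rules for $C$ show that
\begin{equation}\label{eq:Csymbol}
CZ\ \text{ has symbol }\ f\,(C\alpha)^\sharp.
\end{equation}

\begin{claim}\label{claim:idempotent}
We may assume that $L^2=L$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:idempotent}]
Write $X=\theta^\sharp$, so that $\theta(H_a)=X(a)$ and $\theta(X)=0$. By \eqref{eq:jacobi},
$$
d\theta(H_a,H_b)=\{a,X(b)\}+\{X(a),b\}+X(\{a,b\})=0.
$$
Then \eqref{eq:CL} and \eqref{eq:Csymbol} give $C\theta=\theta$. By \eqref{eq:cartier}, the operators $t_i\partial_i+\theta(t_i\partial_i)$ are idempotent, and they commute because $\theta$ is closed. Multiplying a common eigenvector by a suitable monomial in the $t_i$, we find a nonzero $g$ in their common kernel. Thus $\theta=dg/g$, and $M_g$ is a function $c$.

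The operator $cL=LgL$ is self-adjoint, so $c$ commutes with $L$ and $c\in K$. Moreover, $c\neq0$ because $\rho(L)>\frac12$. Applying $C$, we get $s(g)=cf^2\neq0$. It remains to replace $L$ by the idempotent $c^{-1}Lg$, and $s$ by $u\mapsto s(gu)/s(g)$. This preserves $h$, the rank and all the assumptions.
\end{proof}

Now $M=1$ and $X=0$. By \eqref{eq:jacobi}, the $2$-form $\omega$ defined by $\omega(\alpha^\sharp,\xi)=\alpha(\xi)$ is closed and is preserved by every $H_a$. Fix $a\in F$, and let $\eta_i=\alpha_i^\sharp$ be the symbol of the self-adjoint operator $Z_i=A_a^{2^i}\in D_1$. The $\eta_i$ are the iterated squares of $H_a$. They commute and preserve $\omega$, so the forms $\alpha_i$ are closed. Since $CZ_{i+1}=Z_i$, we have $f\,C\alpha_{i+1}=\alpha_i$ by \eqref{eq:Csymbol}, and \eqref{eq:cartier} yields
$$
\omega(\eta_i,\eta_j)^2=f^2\,\omega(\eta_{i+1},\eta_{j+1}).
$$
As $\omega(\eta_0,\eta_j)=\eta_j(a)=0$ for all $j$, the span of the $\eta_i$ is isotropic. It has dimension at most $h$, and Jacobson's theorem gives $[\ker H_a:K]\geq2^h$.

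To conclude, write $\rk L=2^{2h-1}+\delta$, so that $V'=\im L'$ has dimension $2^{2h-1}-\delta$. By \eqref{eq:P} we have $\delta\leq2^{h-1}$. Choose $a\neq0$ with $V'\cap aV'=0$. The operators $L'a$ and $aL'$ have independent images, and so do their adjoints. Hence their sum $A_a$ has rank $2\dim V'$, and its kernel has dimension $2\delta>0$. By Lemma \ref{lem:basic}(ii), $2\delta=[\ker H_a:K]\geq2^h$. Therefore $\delta=2^{h-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:operator}}\label{sub:proof}
Let $L$ be as in the statement. By Lemma \ref{lem:basic}(ii), an operator of order at most one cannot have normalized rank strictly between $\frac12$ and $\frac34$. So $h\geq1$, and we write $L$ as in \eqref{eq:L}. By Lemma \ref{lem:large}, the ideal $J$ is not large.

\medskip
\underline{Case A}: suppose that $h\geq4$.
We claim that $J=(P)$ in degrees at most three. Otherwise, let $R\in J\setminus(P)$ be homogeneous of degree at most three. Then $PR\neq0$ by \eqref{eq:P}, and
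$$
\dim J\geq\dim(P)+\dim(PR)\geq2^N\left(\tfrac12-2^{-h-1}+2^{-5}\right).
$$
This is impossible for $h\geq5$. If $h=4$, there is a projection onto $T_0$ and at most three further variables under which $R$ stays outside $(P)$. The same estimate then shows that $J$ is large, a contradiction.

Since $P^2=0$, the operator $L^2$ has order at most three. By the claim, $L^2=ML$ for some $M\in D_1$, and the assertion follows from Proposition \ref{prop:periodic}.

\medskip
\underline{Case B}: suppose that $h\leq3$.
We show that this case does not occur. By Lemma \ref{lem:phi} we have $Y\in W$, and $\rk\varphi_\lambda<2^h$ for every $\lambda$. In particular, $L$ is a combination of words of length at most two in $T_0$. Corollary \ref{cor:integrable} therefore implies that
\begin{equation}\label{eq:growth}
\text{no subspace of dimension at most $8$ containing $T_0$ is closed under brackets.}
\end{equation}
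By \eqref{eq:trace}, this excludes $h=1$.

\smallskip
\underline{Case B.1}: suppose that $h=3$.
We work in $\Lambda T_0\otimes\bF$. Write $c_{ij}=c_\lambda(X_i,X_j)$, and let $i\mapsto i'$ exchange $2l-1$ and $2l$. In $\mathrm{Cl}_\lambda$ we have
$$
L_\lambda^2=\zeta\,\Gamma,\qquad\Gamma=\Gamma_\lambda=\textstyle\sum_{i<j}c_{ij}\,x_{i'}x_{j'}.
$$
It follows that $\varphi_\lambda(vP)\equiv v\Gamma$ for every $v$, and $\varphi_\lambda(v)P=v\Gamma$ for $v\in\Ann(P)$. Set $a=\dim\big((P,\Gamma)/(P)\big)$. By duality, $\Gamma\Ann(P)\cong\Ann(P)/\Ann(P,\Gamma)$ also has dimension $a$. The image of $\varphi_\lambda$ contains $(P,\Gamma)/(P)$, and multiplication by $P$ maps these two spaces onto $\Gamma\Ann(P)$ and $(P\Gamma)$, respectively. Hence
\begin{equation}\label{eq:h3}
\rk\varphi_\lambda\geq a,\qquad\rk\varphi_\lambda\geq2a-\dim(P\Gamma).
\end{equation}

Suppose that $\Gamma\neq0$. By \eqref{eq:trace} we have $c_{12}+c_{34}+c_{56}=0$, so $\Gamma$ is not a multiple of $P$. Thus $(P,\Gamma)/(P)$ has dimension one in degree two. It also has dimension one in degree four, because there $(P)=\Ann(P)$ is a hyperplane, while $P\Gamma\neq0$. In degree three, suppose that $\Gamma v=Pv'$ with $v,v'\in T_0$ and $v\neq0$. Then $Pvv'=0$, so $v'=cv$ by \eqref{eq:P}, and $(\Gamma+cP)v=0$ forces $\Gamma+cP$ to be decomposable.

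If no $\Gamma+cP$ is decomposable, we obtain $a=8$. If $\Gamma$ itself is decomposable, then $\Gamma=x_1x_3$ in a suitable symplectic basis, so that $a=6$ and $\dim(P\Gamma)=4$. In both cases \eqref{eq:h3} gives $\rk\varphi_\lambda\geq8$, which is excluded. So, for every nonzero $\Gamma_\lambda$, the line joining $P$ and $\Gamma_\lambda$ meets the Grassmannian of decomposable bivectors, but $\Gamma_\lambda$ does not lie on it. If two of the $\Gamma_\lambda$ were independent, the Grassmannian would contain a curve in the plane they span with $P$, and this curve would meet the line joining them, a contradiction.

Therefore either $T_0$ is closed under brackets, or $T_1=T_0+[T_0,T_0]=T_0\oplus Fz$ and $[\xi,\xi']\equiv c(\xi,\xi')z$ modulo $T_0$, for an alternating form $c$ of rank at least four. In the latter case, the Jacobi identity says that the exterior product of $c$ with the linear map $T_0\to T/T_1$, $\xi\mapsto[z,\xi]$, is zero. So this map is zero and $T_1$ is closed under brackets. Both possibilities contradict \eqref{eq:growth}.

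\smallskip
\underline{Case B.2}: suppose that $h=2$.
The ideal $(P)$ contains $\Lambda^3T_0$, and $\Ann(P)$ is generated by the space $A\subset\Lambda^2T_0$ with basis $P,\,x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4$. This space is dual to $B=\Lambda^2T_0/FP$, so $\varphi_\lambda$ reduces to a map $A\to B$, that is, to a bilinear form on $A$. Its value on $(v,v')$ is the coefficient of $\zeta X_1X_2X_3X_4$ in $\tilde vL_\lambda\tilde v'$.

Write $q_i=q_\lambda(X_i)$, $c_{ij}=c_\lambda(X_i,X_j)$ and $y=\lambda(Y)$, so that $c_{12}=c_{34}$ by \eqref{eq:trace}. For a word of length six, the coefficient in question is a sum over the pairs of letters whose removal leaves four distinct letters. A pair $X_i\dots X_j$ contributes $q_i$ if $i=j$, contributes $c_{ij}$ if $i>j$, and contributes nothing if $i<j$. We find
\begin{equation}\label{eq:matrix}
\varphi_\lambda=\begin{pmatrix}
0&c_{13}&c_{14}&c_{23}&c_{24}\\
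c_{13}&0&q_1&q_3&y\\
c_{14}&q_1&0&y+c_{34}&q_4\\
c_{23}&q_3&y+c_{34}&0&q_2\\
c_{24}&y&q_4&q_2&0
\end{pmatrix}.
\end{equation}
This form is alternating and has rank less than four, hence at most two.

Write $T=T_0\oplus T'$, and set $Z=W\cap T'$ and $k=\dim Z$. Then
$$
\Lambda/(P)=(F\oplus T_0\oplus B)\otimes\Lambda T'.
$$
Let $S$ be the intersection of $J/(P)$ with $B\otimes T'$. For $v\in A$, the symbol of $\tilde vL$ gives an element $\varphi(v)\in S\cap(B\otimes Z)$, whose contraction with $\lambda$ is $\varphi_\lambda(v)$. The map $\lambda\mapsto q_\lambda$ is injective on $Z^*$. So the $\varphi_\lambda$ form a $k$-dimensional space of decomposable elements of $\Lambda^2B$, and such a space is of one of the following types:
\begin{itemize}
\item[(I)] it equals $\Lambda^2B'$ for a three-dimensional subspace $B'\subset B$;
\item[(II)] all its elements are divisible by the same nonzero $P'\in B$.
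\end{itemize}
In particular $k\leq4$. By \eqref{eq:growth}, $W$ is not closed under brackets. Since $[\xi^{[2]},\,\cdot\,]=[\xi,[\xi,\,\cdot\,]]$, the bilinear bracket map $T_0\times Z\to T/W$ is nonzero. The identity $[\xi,\xi^{[2]}]=0$ then gives a nontrivial relation with linear coefficients among the elements of a basis of the quadrics $q_\lambda$. Hence $k\geq2$.

\begin{claim}\label{claim:factor}
Suppose that $k=2$ or that we are in type \textup{(I)}. Then the quadrics $q_\lambda$ have a common linear factor.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:factor}]
For $k=2$ this follows at once from the linear relation. In type (I), the $\varphi_\lambda$ are all the alternating forms whose radical contains a given plane of $A$. Over $\bF$, the symplectic group of $P$ acts on $A$ as the orthogonal group of the Pfaffian, whose polar form has radical $\bF P$. There are four orbits of planes: those containing $P$, and those not containing $P$ on which the Pfaffian is hyperbolic, a nonzero square, or zero. In the coordinates $a_i$ dual to the $X_i$, the matrix \eqref{eq:matrix} gives the following quadrics.
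$$
\begin{array}{ll}
\langle P,\,x_1x_3\rangle:& a_2^2,\quad a_4^2,\quad a_1a_2+a_3a_4;\\[2pt]
\langle x_1x_3,\,x_2x_4\rangle:& a_1a_4,\quad a_2a_3,\quad a_1a_2+a_3a_4;\\[2pt]
\langle x_1x_3,\,x_1x_4+P\rangle:& a_2^2,\quad a_4(a_2+a_4),\quad a_1a_2+a_3(a_2+a_4);\\[2pt]
\langle x_1x_3,\,x_1x_4\rangle:& a_2^2,\quad a_2a_3,\quad a_2a_4.
\end{array}
$$
In each of the first three rows, the first two quadrics are coprime, and their ideal contains no product of the third one with a nonzero linear form. So only the last row admits a linear relation.
\end{proof}

\begin{claim}\label{claim:theta}
Type \textup{(I)} does not occur. If $k=2$, then:
\begin{itemize}
\item[(i)] $S$ contains an element $\Theta\equiv P'\otimes\tau$ modulo $B\otimes Z$, with $\tau\in T'\setminus Z$;
\item[(ii)] every element of $\Lambda^3T_0$ is the symbol of some $U\in D_3$ such that $UL$ lies in $D_3$ and has symbol in $\Lambda^2T_0\cdot T$.
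\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:theta}]
Assume that $k=2$ or that we are in type (I). The common factor given by Claim \ref{claim:factor} is a greatest common divisor, so it is defined over $F$. Choose the $X_i$ so that it is $a_2$. Then $q_1,q_3,q_4,c_{12},c_{13},c_{14},c_{34}$ vanish for all $\lambda$. So does $y$, since the Pfaffian of the lower right $4\times4$ block of \eqref{eq:matrix} is $y^2$. Set
$$
z_2=X_2^{[2]},\quad z_3=[X_2,X_3],\quad z_4=[X_2,X_4],\qquad\tau_2=[z_3,X_4],\quad\tau_3=[z_2,X_4],\quad\tau_4=[z_2,X_3].
$$
The $z_i$ span $W/T_0\cong Z$. By the Jacobi identity we have, modulo $W$,
\begin{equation}\label{eq:brackets}
[X_1,z_i]\equiv[X_i,z_i]\equiv0,\qquad[X_i,z_j]\equiv\tau_l\quad\text{for }\{i,j,l\}=\{2,3,4\}.
\end{equation}
Hence the $\tau_i$ do not all lie in $W$. Put $b_i=x_1x_i\in B$. By \eqref{eq:matrix}, $\varphi(A)$ is spanned by the elements $b_i\otimes z_j+b_j\otimes z_i$.

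Let $\cF_j\subset D$ be the $F$-span of the words of length at most $j$ in the $X_i$. In the graded algebra $\bigoplus\cF_j/\cF_{j-1}$, the element $X_1$ is central, $X_3$ and $X_4$ commute, these three elements have square zero, and $L=X_1X_2+X_3X_4$. In this algebra we therefore have $X_1X_3L=X_1X_4L=0$ and
$$
(X_4X_2X_3+z_2X_1+z_3X_4)\,L=X_1(\tau_2X_2+X_3\tau_3+\tau_4X_4).
$$
Adding a multiple of $X_1X_2L$ to an element of $\cF_4$, we can make it an operator of order at most three with symbol in $\Lambda^2T_0\cdot W$. Thus the operators $X_2X_1X_3$, $X_4X_1X_3$, $X_2X_1X_4$ and $X_4X_2X_3+z_2X_1+z_3X_4$, corrected by multiples of $X_1X_2$, prove (ii). The last one also gives an element of $S$ of the form
$$
\Theta\equiv b_2\otimes\tau_2+b_3\otimes\tau_3+b_4\otimes\tau_4\quad\text{modulo }B\otimes Z.
$$

In type (I) the $z_i$ are independent, and $\varphi(A)$ generates a submodule of $B\otimes\Lambda Z$ with dimensions $3,8,3$ in degrees $1,2,3$. Modulo this submodule, any nonzero $b\in B$ generates a space of dimension at least $1+3$. Project $T'$ onto $Z\oplus F\zeta$ so that $\Theta$ has a nonzero coefficient $b$ of $\zeta$. Then $\pi(J)/(P)$ has dimension at least $14+(14+4)=32$, whereas $(P)$ has dimension $96$ in eight variables. Thus $J$ is large, a contradiction.

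If $k=2$, there is a nontrivial relation $\sum\alpha_iz_i\in T_0$. For $\lambda\neq0$ in $Z^*$, the image of $\varphi_\lambda$ is the plane $\{\sum\beta_ib_i:\sum\beta_i\lambda(z_i)=0\}$, so that we may take $P'=\sum\alpha_ib_i$. Bracketing the relation with the $X_i$ and using \eqref{eq:brackets}, we get $\alpha_i\tau_j\equiv\alpha_j\tau_i$ modulo $W$. Hence $\tau_i\equiv\alpha_i\tau$ for some $\tau\in T'\setminus Z$, which proves (i).
\end{proof}

So we are in type (II), with $2\leq k\leq4$. The space $\varphi(A)$ is spanned by $P'\otimes Z$ and by one more element, whose class $R\in(B/FP')\otimes Z$ is a tensor of rank $k$. Let
$$
Z^+=\{z\in T':P'\otimes z\in S\}\supset Z,
$$
and let $\overline S$ be the image of $S$ in $(B/FP')\otimes T'$.

Let $\pi$ be the identity on $T_0$ and a general projection of $T'$ onto a space $T''$ of dimension $\min\{\dim T',8\}$. Filter $\pi(J)/(P)$ by its intersections with $P'\otimes\Lambda T''$ and with $B\otimes\Lambda T''$. Let $\mu_1,\mu_2,\mu_3$ be the dimensions of the three successive quotients, divided by $2^{\dim T''}$. Since $(P)$ has dimension $6$ in $\Lambda T_0$ and $J$ is not large, we have
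\begin{equation}\label{eq:mu}
\mu_1+\mu_2+\mu_3<2.
\end{equation}
By semicontinuity, the contribution of given elements of $J$ to each $\mu_i$ may be bounded from below using any projection of $T'$ onto at most eight variables. In particular, $P'\otimes Z$ and $R$ give $\mu_1,\mu_2\geq1-2^{-k}\geq\frac34$.

\begin{claim}\label{claim:S}
Either $\overline S=FR$, or $k=2$ and $\overline S$ is a plane in $(B/FP')\otimes Z$ which generates a $\Lambda Z$-module of dimension four. In the latter case this module is presented by two linear relations, and $\mu_2\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:S}]
Suppose that $\overline S\neq FR$, and view the elements of $\overline S$ as linear maps $(T')^*\to B/FP'$. A general plane $\Pi\subset(T')^*$ defines a projection onto two variables, which gives
$$
4\mu_2\geq\dim\overline S|_\Pi+\dim\overline S(\Pi).
$$
Both summands are at least two and $\mu_2<\frac54$, so both equal two. Thus $R'(\lambda)\in\langle R(\lambda),R(\lambda')\rangle$ for every $R'\in\overline S$ and general $\lambda,\lambda'$. If $k\geq3$, it follows that $R'(\lambda)$ is proportional to $R(\lambda)$ for general $\lambda$, so that $R'\in FR$, a contradiction. Hence $k=2$.

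Suppose that $\overline S\not\subset(B/FP')\otimes Z$, and project $T'$ generically onto $Z\oplus F\zeta$, identically on $Z$. The coefficients of $\zeta$ in $\pi(S)$ include $P'$, by Claim \ref{claim:theta}(i), and some $b\notin FP'$. The submodule of $B\otimes\Lambda Z$ generated by $\varphi(A)$ has dimension $6$. Adjoining $P'$ and then $b$ increases this by $1$ and by at least $3$. So $\dim\pi(J)/(P)\geq6+10=16$, whereas $\dim(P)=48$ in seven variables, and $J$ is large, a contradiction.

Therefore $\overline S\subset(B/FP')\otimes Z$, and $\overline S$ generates a module of dimension $2+2$. The linear relations form a plane in $Z\otimes\overline S$. They generate $\Lambda^2Z\otimes\overline S$, as otherwise this plane would be $Z\otimes R'$ for some $R'\neq0$, and $R'$ would be annihilated by $Z$.
\end{proof}

\begin{claim}\label{claim:J2}
In degrees at most two, $J$ is spanned by $P$.
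\end{claim}

\begin{proof}[Proof of Claim \ref{claim:J2}]
An element of $J_2$ with nonzero image in $(F\oplus T_0)\otimes\Lambda T'$ would give $\mu_3\geq\frac12$, against \eqref{eq:mu}. An element $b\in B\setminus FP'$ of $J/(P)$ would give $\overline S\supset b\otimes Z+FR$, against Claim \ref{claim:S}. Denote again by $P'$ a lift to $\Lambda^2T_0$. Then $J_2\subset\langle P,P'\rangle$, and consequently $J_0=J_1=0$.

Suppose that $P'\in J_2$. Then all linear relations between $P$ and $P'$ lift. Over $\bF$ we may take $P'$ decomposable, so that it is annihilated by two independent linear forms. Moreover, two independent linear forms multiply $P$ into $T_0P'$, because $\Lambda^3T_0/T_0P'$ has dimension two. Lemma \ref{lem:lift} gives $\rho(L)\leq\frac14+\frac14$, a contradiction.
\end{proof}

We now apply Lemma \ref{lem:lift} to the following generators of $DL$. The first one is $L$. Next, we take operators $L_z$ with symbol $zP'$ for $z$ in a basis of $Z^+$, and we extend this notation $F$-linearly to all $z\in Z^+$. Then we take an operator $\tilde vL$, with $v\in A$, whose symbol represents $R$. Finally, if $\dim\overline S=2$, we take one more operator representing a second element $R'$ of a basis of $\overline S$. Denote by $e$, $e_z$, $e_R$ and $e_{R'}$ the corresponding free generators. For $x\in T_0$ and $z\in Z^+$, there are relations of degree four of the following shapes:
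\begin{enumerate}
\item $Ae=0$;
\item $xe_R\in\Lambda e$ and $xe_{R'}\in\Lambda e$;
\item $ze_z=0$;
\item $xe_z\in\Lambda e$;
\item if $\dim\overline S=2$, the two linear relations of Claim \ref{claim:S}, which hold modulo $e$ and the $e_z$ because $Z\subset Z^+$.
\end{enumerate}
Modulo these relations, $e$ generates a space of dimension at most $6\cdot2^{N-4}$. The $e_z$ add at most $2^{N-4}(\frac12+\frac14+\cdots)$, and $e_R,e_{R'}$ together add at most $2^{N-4}$. So we reach the contradiction $\rho(L)\leq\frac12$ once we know that all these relations lift.

By Claim \ref{claim:J2}, it suffices to check that their remainders vanish in the quotient ring $\Lambda/(\Lambda^2T_0)=(F\oplus T_0)\otimes\Lambda T'$. Let $\mathcal N$ be the image of $J_3$ in this ring. If $\mathcal N=0$ there is nothing to prove.

Otherwise $\mu_3\geq\frac14$, and \eqref{eq:mu} forces $k=2$ and $\overline S=FR$. Then Claim \ref{claim:theta}(i) shows that $\dim Z^+\geq3$, so that $\mu_1\geq\frac78$ and $\mu_3<\frac38$. By looking at leading monomials, an element of $\mathcal N$ with a nonzero component in $\Lambda^3T'$ would give $\mu_3\geq\frac58$, and two independent elements of $T_0\otimes\Lambda^2T'$ would give $\mu_3\geq\frac38$. Thus $\mathcal N$ is spanned by a single $\Xi\in T_0\otimes\Lambda^2T'$. The vectors $z\in T'$ with $z\Xi=0$ form a space of dimension at most two. Consequently,
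\begin{equation}\label{eq:vanishing}
\text{a polynomial map }\psi\colon Z^+\to\mathcal N\text{ such that }z\,\psi(z)=0\text{ for all }z\text{ is identically zero.}
\end{equation}

The remainders of (1) lie in $\Lambda^2T_0\cdot W$. For (2), Claim \ref{claim:theta}(ii) gives $x\circ\tilde v=U+U'$ with $U'\in D_2$, and the remainder is the symbol of $UL$, which lies in $\Lambda^2T_0\cdot T$.

For (3), let $\tilde P'\in D_2$ have symbol $P'$, and write $L_z=z\circ\tilde P'+M_z$, where $M_z\in D_2$ has symbol $m_z$. Then $z\circ L_z=z^{[2]}\circ\tilde P'+z\circ M_z$. So the remainder has class $zm_z\in\mathcal N$, which vanishes by \eqref{eq:vanishing}.

For (4), choose $x'\in T_0$ with $xP'=x'P$. Then
$$
x\circ L_z+z\circ x'\circ L=[x,z]\circ\tilde P'+z\circ(x\circ\tilde P'+x'\circ L)+x\circ M_z.
$$
The operator in parentheses has order at most two; let $m'$ be its symbol. The remainder has class $zm'+xm_z\in\mathcal N$. It is annihilated by $z$, because the class of $zm_z$ is zero. So it vanishes by \eqref{eq:vanishing}.

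Hence all the relations lift. This excludes Case B.2 and completes the proof of Theorem \ref{thm:operator}.\qed

\section{Dimensions of anisotropic forms in $I^n$}\label{sec:forms}

In this section we associate a differential operator with a form in $I^n$, and we prove Theorem \ref{thm:holes}.

\subsection{Preliminaries}
We refer to \cite[Chapter I]{EKM} for the following facts. An anisotropic form over $F$ is diagonalizable, and $\langle a_1,\dots,a_d\rangle$ is anisotropic if and only if the $a_i$ are linearly independent over $F^2$. The additive group of $W(F)$ is generated by the classes $\langle a\rangle$, with $a\in F^\times$, subject to the relations
$$
\langle ac^2\rangle=\langle a\rangle,\qquad2\langle a\rangle=0,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle\quad(a\neq b).
$$

Let $F^2\subset K\subset F$ and $s\colon F\to K$ be as in the Introduction. The next lemma is a reformulation of a homomorphism used by Kato \cite{Kat}.

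\begin{lemma}\label{lem:kato}
Let $\fb=\langle a_1,\dots,a_d\rangle$ represent an element of $I^n(F)$, with $n\leq N$. Then
$$
L_\fb(u)=\sum_{i=1}^da_i\,s(u/a_i)
$$
defines a self-adjoint operator of order at most $N-n$, and $s(u\,L_\fb u)=(L_\fb u)^2$. If the $a_i$ are linearly independent over $K$, then $\rk L_\fb=d$.
\end{lemma}

\begin{proof}
Since $a_i^2\in K$, we have $s(v\,L_\fb u)=\sum a_i^2\,s(u/a_i)\,s(v/a_i)$. This gives self-adjointness and the stated identity. The assertion on the rank is clear.

Let $\mathfrak m$ be the kernel of the multiplication map $F\otimes_KF\to F$. It is generated by $N$ elements of square zero, so $\mathfrak m^{N+1}=0$. The map $\kappa(a)=a\otimes a^{-1}$ is multiplicative and trivial on squares, and $1+\kappa(a)$ is a multiple of $a\otimes1+1\otimes a\in\mathfrak m$. Hence $(1+\kappa(x))(1+\kappa(1+x))=0$ for $x\neq0,1$. Taking $x=a/(a+b)$, we see that $\kappa$ respects the relations above. So it defines a ring homomorphism $W(F)\to F\otimes_KF$, which maps $I^n(F)$ into $\mathfrak m^n$.

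Identify $F\otimes_KF$ with $D$ by sending $a\otimes b$ to $u\mapsto a\,s(bu)$. Then $\kappa(\fb)$ corresponds to $L_\fb$, and taking the commutator with $c\in F$ corresponds to multiplying by $c\otimes1+1\otimes c$. Therefore all the $(N-n+1)$-fold commutators of $L_\fb$ vanish.
\end{proof}

We now make $N$ as small as possible by projecting the configuration $a_1,\dots,a_d$ in general directions.

\begin{lemma}\label{lem:project}
Let $\fb=\langle a_1,\dots,a_d\rangle$ be a nonzero anisotropic form, and suppose that $[F:F^2]$ is finite. Then there is a field $F^2\subset K\subset F$ such that the $a_i$ are linearly independent over $K$ and $d\leq[F:K]<2d$.
\end{lemma}

\begin{proof}
Take a maximal intermediate field $K$ over which the $a_i$ are independent, and let $V$ be their $K$-span. If $[F:K]\geq2d$, Lemma \ref{lem:basic}(i) gives $a\neq0$ with $V\cap aV=0$. Then $a\notin K$ and the $a_i$ are independent over $K(a)=K+Ka$, a contradiction.
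\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}
Set $\varepsilon=2^{-1532}$, and let $2^{n+1}<d\leq(1+\varepsilon)2^{n+1}$.

Suppose that $\fb$ is an anisotropic form of dimension $d$ in $I^n(F)$. Its entries, and a Witt equivalence with a sum of scalar multiples of $n$-fold Pfister forms, are defined over a finitely generated subfield. So we may assume that $[F:F^2]$ is finite. The field $K$ of Lemma \ref{lem:project} has $N=n+2$. By Lemma \ref{lem:kato}, the operator $L_\fb$ satisfies the assumptions of Theorem \ref{thm:operator}, with $\rho(L_\fb)=d/2^{n+2}$. Hence
$$
d=2^{n+1}+2^{n+1-h}\qquad\text{with }2h\leq n+2,
$$
and $i=n+1-h\geq n/2$.

Conversely, let $d=2^{n+1}+2^i$ with $i\geq n/2$. Set $N=n+2$ and $h=n+1-i$, so that $2\leq2h\leq N$. The set
$$
\Sigma=\{\alpha\in\mathbb F_2^N:\alpha_1\alpha_2+\dots+\alpha_{2h-1}\alpha_{2h}=0\}
$$
has $2^{N-1}+2^{N-h-1}=d$ elements. Over $F=\mathbb F_2(t_1,\dots,t_N)$, let $\fb$ be the diagonal form whose entries are the square-free monomials $t^\alpha$ with $\alpha\in\Sigma$. It is anisotropic. The indicator function of $\Sigma$ is $1+\sum\alpha_{2j-1}\alpha_{2j}$ modulo $2$, so in $W(F)$ we have
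$$
\fb=\langle\!\langle t_1,\dots,t_N\rangle\!\rangle+\sum_{j=1}^h\langle t_{2j-1}t_{2j}\rangle\,\langle\!\langle\,t_l:l\neq2j-1,2j\,\rangle\!\rangle.
$$
Every Pfister form on the right is at least $n$-fold. Thus $\fb\in I^n(F)$.\qed

\begin{remark}[Low dimensions]
The same reduction recovers the known holes below $2^{n+1}$ in characteristic $2$. If $0<d<2^{n+1}$, Lemma \ref{lem:project} gives $N\leq n+1$. The operator $L_\fb$ is nonzero, so $N\geq n$, and it has order at most one. By Lemma \ref{lem:basic}(ii) its kernel has dimension zero or a power of two, whence $d=2^{n+1}-2^i$.
\end{remark}

\begin{remark}\label{rem:constant}
Theorem \ref{thm:holes} shows that $2^{n+1}+2$ is a hole for every $n\geq1532$, whereas by \cite{Scu} there are no holes above $2^{n+1}$ for $n\leq5$. In particular, the theorem is false for $\varepsilon=1/32$, as the dimension $66$ occurs in $I^5$. We do not determine the best value of $\varepsilon$, nor the least $n$ for which a hole above $2^{n+1}$ appears. The size of our constant is due to the iteration in Corollary \ref{cor:integrable}.
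\end{remark}

\end{document}
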